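\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\bm\lambda}
\newcommand{\bmu}{\bm\mu}
\newcommand{\bnu}{\bm\nu}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bka}{\bm\kappa}
\newcommand{\bsi}{\bm\sigma}
\newcommand{\ba}{\bm a}
\newcommand{\bs}{\bm s}
\newcommand{\bk}{\bm k}
\newcommand{\F}{\mathcal F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fW}{\mathfrak W}
\newcommand{\ins}[1]{^{\langle #1\rangle}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

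\begin{document}

\title[A short proof of the empty runner removal theorem]{A short proof of the empty runner removal theorem for Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The empty runner removal theorem of James and Mathas compares $v$-decomposition numbers for consecutive values of $e$. Dell'Arciprete and Putignano have given a version for Ariki--Koike algebras. We give a short proof, which does not rely on the level one case and needs no separation between the runners inserted in different components. The statement requires one correction: the components of both multipartitions must have bounded length. We show by an example that the uncorrected statement is false and that our bound cannot be raised.
\end{abstract}

\maketitle

\section{Introduction}

The Ariki--Koike algebras \cite{AK94} are the Hecke algebras of the complex reflection groups $G(r,1,n)$. They include the Iwahori--Hecke algebras of types $A$ and $B$, and they have Specht modules labelled by the $r$-multipartitions of $n$. A central question is to find the composition factors of these modules. In characteristic zero, Ariki's theorem \cite{Ari96} gives the multiplicities as the values at $v=1$ of polynomials $d^{e,\bs}_{\bla\bmu}(v)$, the \emph{$v$-decomposition numbers}, which come from the canonical basis of a Fock space. Here $e$ is the quantum characteristic and $\bs$ records the parameters of the algebra.

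Runner removal theorems compare these polynomials for $e$ and $e+1$ by inserting a runner into the abacus. For $r=1$, James and Mathas \cite{JM02} treated an empty runner, and Fayers treated a full runner \cite{Fay07} and then a common generalisation \cite{Fay09}. The James--Mathas theorem can also be obtained from alcove geometry; see \cite[\S1]{Fay09} and \cite{Qin26b}. For arbitrary $r$, full runners were studied by Dell'Arciprete \cite{DA} and empty runners by Dell'Arciprete and Putignano \cite{DP}, in both cases by following the LLT-type algorithm of \cite{Fay10}. Qin \cite{Qin26a} has since related these constructions to the subdivision of KLR algebras.

The purpose of this paper is to give a short proof of the theorem for empty runners, in the following form. The notation $\bla^{+\bk}$ and $\bs^+$ is that of \cite{DP} and is recalled in Section~\ref{ssec:insert}.

\begin{thm}\label{main}
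Let $e\geq2$, and let $\bs,\bk\in\Z^r$ be such that $s_j+k^{(j)}$ is independent of $j$ modulo $e$. Let $\bla$ and $\bmu$ be $r$-multipartitions of $n$, with $\bmu$ $e$-multiregular, such that
\begin{equation}\label{eq:bound}
l(\la^{(j)})\leq e-k^{(j)}\quad\text{and}\quad l(\mu^{(j)})\leq e-k^{(j)}\qquad\text{for }1\leq j\leq r.
\end{equation}
Then
\[
d^{e,\bs}_{\bla\bmu}(v)=d^{e+1,\bs^+}_{\bla^{+\bk}\bmu^{+\bk}}(v).
\]
\end{thm}

In \cite[Theorem 1.1]{DP}, the condition \eqref{eq:bound} is replaced by
\begin{equation}\label{eq:DP}
k^{(1)}\leq-l(\mu^{(1)}),\qquad k^{(j)}\leq k^{(j-1)}-l(\mu^{(j)})-e\quad\text{for }1<j\leq r,
\end{equation}
and the equality is asserted for every $\bla$. \emph{That assertion is false as printed}, for every $r$. In Example~\ref{ex:counter} the conditions \eqref{eq:DP} hold, $\bla$ exceeds the bound \eqref{eq:bound} by a single row, and the two sides are $v^2$ and $0$. So a condition on $\bla$ is unavoidable.

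Apart from this correction, Theorem~\ref{main} is stronger than the statement in \cite{DP}. It covers every pair $(\bmu,\bk)$ satisfying \eqref{eq:DP}, and it requires no inequalities between the $k^{(j)}$. It covers every $\bla$ for which the inserted runners are empty, which means $l(\la^{(j)})\leq-k^{(j)}$, and it covers all $\bla$ as soon as every $k^{(j)}\leq e-n$. For $r=1$, the bound \eqref{eq:bound} is the one in the James--Mathas theorem as stated in \cite[\S3.1]{Fay09}.

The proof has two steps. First, lowering every $k^{(j)}$ by one amounts to adding all addable nodes of one residue to multipartitions with no removable nodes of that residue. This preserves $v$-decomposition numbers, so we may assume that every $-k^{(j)}$ is large compared with $n$. Second, in that range we lift bar-invariant vectors from $e$ to $e+1$, up to terms which are too low in the dominance order to matter. These terms are never computed. As a result we need neither explicit sequences of operators, nor an analysis of the algorithm, nor the level one theorem.

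Several ingredients come from earlier work. Replacing one generator by a product of two (Lemma~\ref{lem:intertwine}) is the idea of James and Mathas, carried to higher levels in \cite{DA,DP}. Building $\varnothing^{+k}$ in the first component by divided powers is also done in \cite{DA,DP}, and Lemma~\ref{lem:raise} is a form of \cite[Lemma 4.10]{DP}. Lemma~\ref{lem:scopes} is a variant of the Scopes equivalence \cite{Sco91,LM02}, obtained by a standard argument on global bases going back to Kashiwara \cite{Kas93}. We prove all of these. The only results we quote are Theorems~\ref{thm:canonical} and~\ref{thm:crystal}, which concern a single value of $e$.

Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:fock} collects what we need about the Fock space. Section~\ref{sec:runner} describes the inserted runners and their interaction with the induction operators. Section~\ref{sec:main} contains the proof of Theorem~\ref{main}, followed by a version for whole canonical basis vectors.

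\section{Basic definitions}\label{sec:basic}

\subsection{Multipartitions}
We write $|\la|$ for the size of a partition $\la$ and $l(\la)$ for its number of non-zero parts. An \emph{$r$-multipartition} is a tuple $\bla=(\la^{(1)},\dots,\la^{(r)})$ of partitions. It is \emph{$e$-multiregular} if no component has $e$ equal non-zero parts. Deleting the first entry of any tuple is indicated by a subscript, as in $\bla_-$ or $\bs_-$. We write $\trianglerighteq$ for the dominance order on multipartitions of a given size. All we use about it is that it is a partial order and that $\bmu\trianglerighteq\bla$ implies $\sum_{h\leq j}|\mu^{(h)}|\geq\sum_{h\leq j}|\la^{(h)}|$ for every $j$.

Fix $e\geq2$ and a \emph{multicharge} $\bs\in\Z^r$. The node in row $b$ and column $c$ of component $j$ has \emph{residue} $s_j+c-b$ modulo $e$, and a node of residue $i$ is an \emph{$i$-node}. One node is \emph{above} another if it lies in an earlier component, or in an earlier row of the same component.

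\subsection{The abacus}
The $e$-abacus has a position for each $x\in\Z$, lying on runner $x\bmod e$. The \emph{display} of a partition $\la$ with charge $a$ has beads at the positions $\la_b-b+a$ for $b\geq1$, and spaces elsewhere. Its first space is at $a-l(\la)$. A multipartition has one display for each component, the $j$th with charge $s_j$.

Adding an $i$-node is the same as moving a bead from a position $x-1$ to a space $x\equiv i\pmod e$. Within a component, larger positions correspond to higher nodes. Since $e\geq2$, the pairs $(x-1,x)$ with $x\equiv i$ are disjoint, so adding one $i$-node does not affect the other addable or removable $i$-nodes. Two displays differ in finitely many positions, so it makes sense to compare their numbers of beads on a runner.

\section{Canonical bases for Ariki--Koike algebras}\label{sec:fock}

\subsection{The Fock space}
We follow the conventions of \cite{Fay10}. The Fock space $\F=\F_e^{\bs}$ is the $\Q(v)$-vector space with basis the $r$-multipartitions, graded by size. It depends only on $\bs$ modulo $e$. It is an integrable module for $U_v(\widehat{\mathfrak{sl}}_e)$, whose Chevalley generators we denote by $e_i,f_i$. The divided powers of $f_i$ act by
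\begin{equation}\label{eq:action}
f_i^{(m)}\bla=\sum_{\bxi}v^{N(\bla,\bxi)}\bxi .
\end{equation}
Here $\bxi$ runs over the multipartitions obtained by adding $m$ addable $i$-nodes to $\bla$. The integer $N(\bla,\bxi)$ is the sum, over the added nodes $\mathfrak n$, of the number of addable $i$-nodes of $\bxi$ above $\mathfrak n$ minus the number of removable $i$-nodes of $\bla$ above $\mathfrak n$.

Two multipartitions have the same weight when they have equally many nodes of each residue. The value of the weight of $\bla$ on the $i$th simple coroot is its number of addable $i$-nodes minus its number of removable $i$-nodes.

We identify $\F_e^{\bs}$ with $\F_e^{(s_1)}\otimes\F_e^{\bs_-}$. If $u$ is a weight vector, then
\begin{equation}\label{eq:coproduct}
f_i(u\otimes x)=f_iu\otimes x+v^c\,u\otimes f_ix
\end{equation}
for some $c\in\Z$. We write $(\varnothing,x)$ for $\varnothing\otimes x$. To start inductions we allow $r=0$, in which case the Fock space is the trivial module spanned by the empty tuple. Let $M^{(s)}$ be the submodule of $\F_e^{(s)}$ generated by $\varnothing$.

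\begin{thm}[{\cite[\S2, Propositions 3.1 and 4.2]{Fay10}}]\label{thm:canonical}
The \emph{bar involution} of $\F_e^{\bs}$ is semilinear with respect to $v\mapsto v^{-1}$, fixes the empty multipartition and commutes with each $f_i^{(m)}$. It has the following properties.
\begin{enumerate}
\item For each $\bmu$ there is a unique bar-invariant vector $G_e^{\bs}(\bmu)=\sum_{\bla}d^{e,\bs}_{\bla\bmu}(v)\bla$ in which $\bmu$ has coefficient $1$ and all other coefficients lie in $v\Z[v]$. Moreover, $d^{e,\bs}_{\bla\bmu}(v)=0$ unless $\bla$ and $\bmu$ have the same weight and $\bmu\trianglerighteq\bla$.
\item We have $\overline{(\varnothing,x)}=(\varnothing,\overline x)$ for $x\in\F_e^{\bs_-}$.
\item The vectors $G_e^{\bs}(\bmu)$ with $\bmu$ $e$-multiregular form a basis of $M^{(s_1)}\otimes\dots\otimes M^{(s_r)}$.
\end{enumerate}
\end{thm}

The $G_e^{\bs}(\bmu)$ form the \emph{canonical basis}. We omit $e$ and $\bs$ when they are clear. By (1), both transition matrices between the multipartitions and the canonical basis have entries in $\Z[v]$ and are the identity modulo $v$.

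The vectors $f_i^{(p)}y$, with $p\geq0$ and $y$ a weight vector killed by $e_i$, span $\F$. The Kashiwara operator $\tilde f_i$ is the linear map sending each such $f_i^{(p)}y$ to $f_i^{(p+1)}y$. Checking on these vectors gives
\begin{equation}\label{eq:kash}
\tilde f_i^{\,m}x\equiv f_i^{(m)}x\pmod{f_i^{m+1}\F}\qquad\text{for all }x\in\F.
\end{equation}
Let $\mathcal L$ be the span of the multipartitions over the ring of rational functions regular at $v=0$. The next result is part of the statement that the multipartitions give a crystal basis. It is due to Misra and Miwa in level one, and follows in general from Kashiwara's tensor product theorem.

\begin{thm}[\cite{MM90,Kas91}]\label{thm:crystal}
The operator $\tilde f_i$ preserves $\mathcal L$. Modulo $v\mathcal L$, it sends each multipartition to a multipartition or to zero.
\end{thm}

\subsection{Monomials}
We call a vector a \emph{monomial} if it is obtained from the empty tuple by a sequence of operations of three kinds: $x\mapsto f_ix$, $x\mapsto(\varnothing,x)$, and multiplication by a bar-invariant element of $\Q(v)$. Its \emph{degree} is the number of operations of the first kind. Monomials are weight vectors, and they are bar-invariant by Theorem~\ref{thm:canonical}. Adding the same integer to every $s_j$ only renames the $f_i$, so it does not change the set of monomials.

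\begin{lem}\label{lem:monomial}
Let $\bmu$ be an $e$-multiregular multipartition of $n$. Then $G_e^{\bs}(\bmu)$ is a sum of monomials of degree $n$, and it is unchanged when the same integer is added to every $s_j$.
\end{lem}

\begin{proof}
The module $M^{(s_1)}$ is spanned by the vectors $u=f_{i_m}\cdots f_{i_1}\varnothing$. By \eqref{eq:coproduct} and induction on $m$, the vector $u\otimes x$ is a linear combination of monomials whenever $x$ is a monomial. By induction on $r$ and Theorem~\ref{thm:canonical}(3), we can therefore write $G(\bmu)=\sum_xc_xx$, where the $x$ are monomials of degree $n$. As $G(\bmu)$ and the $x$ are bar-invariant, we may replace $c_x$ by $\frac12(c_x+\overline{c_x})$. This proves the first claim. It follows that $G(\bmu)$ is also bar-invariant for the shifted multicharge, and uniqueness gives the second claim.
\end{proof}

\subsection{Comparing canonical basis vectors}
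Given an $r$-multipartition $\bka$ and $t\geq0$, let $Z_t(\bka)$ be the span of the $r$-multipartitions $\bxi$, of any size, such that
\[
\sum_{h\leq j}|\xi^{(h)}|<\sum_{h\leq j}|\kappa^{(h)}|-t\qquad\text{for some }j.
\]

\begin{lem}\label{lem:unique}
Let $y$ be bar-invariant. Suppose that, modulo $Z_0(\bka)$, it is congruent to $\bnu$ plus a $v\Z[v]$-linear combination of multipartitions. Then $y\equiv G(\bnu)\pmod{Z_0(\bka)}$.
\end{lem}

\begin{proof}
The set of multipartitions in $Z_0(\bka)$ is closed under going down in the dominance order, so $Z_0(\bka)$ is spanned by the $G(\bxi)$ with $\bxi$ in this set. The coefficient of any other $G(\bxi)$ in $y-G(\bnu)$ is bar-invariant and lies in $v\Z[v]$. Hence it is zero.
\end{proof}

\begin{lem}\label{lem:scopes}
Suppose that $\bla$ and $\bmu$ have no removable $i$-nodes. Let $\hat{\bla}$ and $\hat{\bmu}$ be obtained from them by adding all addable $i$-nodes. Then $d_{\bla\bmu}(v)=d_{\hat{\bla}\hat{\bmu}}(v)$.
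\end{lem}

\begin{proof}
Write $f=f_i$. We claim that, for every $m\geq0$, each $f^{(m)}G(\bnu)$ is congruent modulo $f^{m+1}\F$ to zero or to a canonical basis vector, and that $f^m\F$ is spanned by canonical basis vectors. We work in a fixed degree, where $f^m\F$ is zero for large $m$, and use downward induction on $m$.

Thus $f^{m+1}\F$ is spanned by canonical basis vectors. By \eqref{eq:kash}, any other canonical basis vector has the same coefficient $c$ in $f^{(m)}G(\bnu)$ as in $\tilde f^{\,m}G(\bnu)$. The first expression shows that $c$ is a bar-invariant Laurent polynomial. By Theorem~\ref{thm:crystal}, the second shows that $c$ is regular at $0$, and that $c(0)=0$ except for at most one basis vector, for which $c(0)=1$. A bar-invariant Laurent polynomial regular at $0$ is constant. This gives the first part of the claim, and the second part follows because the $f^{(m)}G(\bnu)$ span $f^m\F$.

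The weights of $\hat{\bla}$ and $\hat{\bmu}$ are the images of those of $\bla$ and $\bmu$ under the $i$th simple reflection. So we may assume that $\bla$ and $\bmu$ have the same weight, as otherwise both sides vanish. They then have the same number $m$ of addable $i$-nodes. Now $f^{(m)}\bla=\hat{\bla}$ by \eqref{eq:action}, and $\hat{\bla}$ has exactly $m$ removable $i$-nodes. Hence $\hat{\bla}$ has coefficient $d_{\bla\bmu}(v)$ in $f^{(m)}G(\bmu)$, and coefficient $0$ in every element of $f^{m+1}\F$. The same holds for $\hat{\bmu}$, with coefficient $d_{\bmu\bmu}(v)=1$. The only canonical basis vector in which $\hat{\bmu}$ has coefficient $1$ is $G(\hat{\bmu})$, so the claim gives
\[
f^{(m)}G(\bmu)\equiv G(\hat{\bmu})\pmod{f^{m+1}\F}.
\]
Comparing coefficients of $\hat{\bla}$ completes the proof.
\end{proof}

\section{Addition of an empty runner}\label{sec:runner}

We write $\fF_0,\dots,\fF_e$ for the generators $f_i$ of $U_v(\widehat{\mathfrak{sl}}_{e+1})$.

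\subsection{Addition of a runner in each component}\label{ssec:insert}

\begin{defn}[{\cite[\S4]{DP}}]
Let $\la$ be a partition and $k\in\Z$. In the display of $\la$ with any charge $a$, insert a new position immediately before each position $x\equiv a+k\pmod e$. Fill it with a bead if $x<a+k$ and with a space otherwise. The resulting sequence of beads and spaces is a display of a partition $\la^{+k}$, which does not depend on $a$.

Suppose that $s_j+k^{(j)}\equiv d\pmod e$ for all $j$, where $0\leq d<e$. We define $\bla^{+\bk}$ componentwise, and we put $s_j^+=d-k^{(j)}$.
\end{defn}

If $a+k=ce+d$ with $c\geq0$, the new positions form a runner to the left of runner $d$, with $c$ beads in the non-negative rows. The new display then has charge $a+c\equiv d-k\pmod{e+1}$, which explains the definition of $\bs^+$. The runner is called \emph{empty} if its first space precedes all other spaces, that is, if $l(\la)\leq-k$.

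The following example shows that the bound on $\bla$ in Theorem~\ref{main} cannot be raised. It is not used in the proof.

\begin{exe}\label{ex:counter}
Let $e=2$, $r=1$, $k=-1$, $\mu=(4)$ and $\la=(1^4)$. With charge $5$, the non-negative beads of $\mu$ and $\la$ are $\{0,1,2,3,8\}$ and $\{0,2,3,4,5\}$. After the insertion they are $\{0,1,2,3,4,5,13\}$ and $\{0,1,3,4,5,7,8\}$, so $\mu^{+k}=(7)$ and $\la^{+k}=(2^2,1^3)$. By Lemma~\ref{lem:monomial} we may compute with charge $0$, and \eqref{eq:action} gives
\begin{align*}
f_1f_0f_1f_0\,\varnothing&=(4)+v(3,1)+v(2,1^2)+v^2(1^4),\\
\fF_0\fF_2\fF_1\fF_0\fF_2\fF_1\fF_0\,\varnothing&=(7)+v(5,2)+v(4,2,1)+v(3,2,1^2)+v^2(2^3,1).
\end{align*}
By uniqueness, these vectors are $G_2(\mu)$ and $G_3(\mu^{+k})$. So the two sides of the equality in Theorem~\ref{main} are $v^2$ and $0$, although \eqref{eq:DP} holds and $l(\la)=e-k+1$. This also contradicts \cite[Theorem 4.4]{DP}, the base of the induction in that paper, which quotes the James--Mathas theorem without its restriction on $\la$.

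For arbitrary $r$, take $\bmu=((4),\varnothing,\dots,\varnothing)$, $\bla=((1^4),\varnothing,\dots,\varnothing)$, $k^{(j)}=1-2j$ and all $s_j$ equal. Then \eqref{eq:DP} holds and the two sides are again $v^2$ and $0$, because for multiregular $\bnu$ we have
\[
d_{\bxi\bnu}(v)=\prod_jd_{\xi^{(j)}\nu^{(j)}}(v)\qquad\text{whenever }|\xi^{(j)}|=|\nu^{(j)}|\text{ for all }j.
\]
To see this, use Lemma~\ref{lem:monomial} to write $G(\nu^{(j)})=u_j\varnothing$, where $u_j$ is a homogeneous polynomial in the $f_i$ with bar-invariant coefficients. The vector $u_1(\varnothing,u_2(\varnothing,\dots,u_r\varnothing))$ is bar-invariant. By \eqref{eq:coproduct} it is congruent to $G(\nu^{(1)})\otimes\dots\otimes G(\nu^{(r)})$ modulo $Z_0(\bnu)$, so Lemma~\ref{lem:unique} applies.
\end{exe}

From now on we use the charges $a_j=e-k^{(j)}$, and we write $\bla\ins{\ba}$ for $\bla^{+\bk}$. We say that $\bla$ \emph{fits} $\ba$ if $l(\la^{(j)})\leq a_j$ for all $j$. This is the bound in \eqref{eq:bound}, and it says that all negative positions hold beads.

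Suppose that a partition $\la$ fits $a$. The definition then gives the following description of the $(e+1)$-abacus display of $\la\ins{a}$ with charge $a$. The contents of each old position $x$ move to position $x+\lfloor x/e\rfloor$. The new runner is runner $e$, and its beads are exactly at its negative positions. Thus $l(\la\ins{a})\leq a$ and
\begin{equation}\label{eq:parts}
\la\ins{a}_b=\la_b+\left\lfloor\frac{\la_b-b+a}{e}\right\rfloor\qquad\text{for }1\leq b\leq a.
\end{equation}
In particular, the diagram of $\la\ins{a}$ contains that of $\varnothing\ins{a}$. Also, $\la\ins{a}$ is $(e+1)$-regular, since any $e+1$ consecutive non-negative positions include a space.

We regard $\bla\mapsto\bla\ins{\ba}$ as a linear map from the span of the multipartitions in $\F_e^{\ba}$ that fit $\ba$ to $\F_{e+1}^{\ba}$. It sends distinct multipartitions to distinct multipartitions. Put $\bm1=(1,\dots,1)$.

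\begin{lem}\label{lem:raise}
Suppose that $\bla$ fits $\ba$. With respect to the multicharge $\ba$, the multipartition $\bla\ins{\ba}$ has no removable $e$-nodes, and adding all its addable $e$-nodes gives $\bla\ins{\ba+\bm1}$.
\end{lem}

\begin{proof}
Every bead on runner $e$ is at a negative position, so it is preceded by a bead. Hence there are no removable $e$-nodes. The addable $e$-nodes correspond to the non-negative beads on runner $e-1$, so in component $j$ they lie in the rows $b\leq a_j$ with $\la^{(j)}_b-b+a_j\equiv-1\pmod e$. By \eqref{eq:parts}, increasing $a_j$ by one adds one node to each of these rows and changes no other row.
\end{proof}

\subsection{Induction operators}
Put $\Phi_0=\fF_0\fF_e$, and $\Phi_i=\fF_i$ for $0<i<e$.

\begin{lem}\label{lem:intertwine}
If $l(\la^{(j)})<a_j$ for all $j$, then $(f_i\bla)\ins{\ba}=\Phi_i\,\bla\ins{\ba}$ for $0\leq i<e$.
\end{lem}

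\begin{proof}
In the displays of both $\bla$ and $\bla\ins{\ba}$, all positions $x\leq0$ hold beads, so only pairs $(x-1,x)$ with $x\geq1$ give addable or removable nodes. Record a bead as $1$ and a space as $0$. In \eqref{eq:action} with $m=1$, the exponent is the sum of $\alpha-\beta$ over the pairs of the given residue above the move, where $(\alpha,\beta)$ records the contents of the pair.

If $i\neq0$, the pairs of residue $i$ in the two displays correspond, with the same contents and in the same order. This gives the result.

If $i=0$, each pair $(\alpha,\beta)$ becomes a triple $(\alpha,0,\beta)$ on runners $e-1$, $e$ and $0$. The operator $\fF_e$ moves a bead into the middle of a triple with $\alpha=1$. This is now the only bead that $\fF_0$ could move, and it can move exactly when $\beta=0$. So the terms on the two sides correspond. Each triple above the move contributes $\alpha$ to the exponent for $\fF_e$ and $-\beta$ to the exponent for $\fF_0$, so the coefficients agree.
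\end{proof}

\subsection{The empty partition in the first component}
Put $\bka=\bm\varnothing\ins{\ba}$, where $\bm\varnothing$ is the empty $r$-multipartition. By Lemma~\ref{lem:raise} and \eqref{eq:action}, each step in the sequence $\varnothing=\varnothing\ins{0},\varnothing\ins{1},\dots,\varnothing\ins{a_1}=\kappa^{(1)}$ is given by one divided power. Changing the charge only renames the generators. So there is a product $\fW$ of $a_1$ divided powers $\fF_i^{(m)}$, with $m\geq0$, such that
\[
\fW\varnothing=\kappa^{(1)}\quad\text{in }\F_{e+1}^{(a_1)}.
\]

\begin{lem}\label{lem:vacuum}
Let $t\geq0$. Suppose that $\sigma^{(1)}=\varnothing$ and that $l(\sigma^{(j)})+t\leq a_j$ for $2\leq j\leq r$. Then
\[
\fW\bigl(\varnothing,\bsi_-\ins{\ba_-}\bigr)\equiv\bsi\ins{\ba}\pmod{Z_t(\bka)}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:coproduct}, the terms in which every node is added to the first component sum to $\bsi\ins{\ba}$. In any other term $(\rho,\bm\tau)$ we have $|\rho|=|\kappa^{(1)}|-u$ with $u>0$, and $\bm\tau$ is obtained from $\bsi_-\ins{\ba_-}$ by $u$ single moves of beads. It suffices to show that $u>t$. Suppose that $u\leq t$. We count the beads on runner $e$.

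Each divided power adds at most one row to the first component. So $l(\rho)\leq a_1$, and $\rho$ has beads at all negative positions and at $a_1$ non-negative ones. The $a_1$ non-negative beads of $\kappa^{(1)}$ occupy the earliest non-negative positions off runner $e$. Since $|\rho|<|\kappa^{(1)}|$, one of the non-negative beads of $\rho$ must lie on runner $e$. Thus $\rho$ has more beads on runner $e$ than $\kappa^{(1)}$.

Since $u\leq t$, there is some $p\in\{0,\dots,t\}$ such that none of the $u$ moves goes from $p-1$ to $p$. Consider a component of $\bsi_-\ins{\ba_-}$. By hypothesis, all its spaces before position $p$ lie on runner $e$. The moves do not change the number of spaces before $p$, so runner $e$ does not lose beads in that range. From position $p$ onwards it has no beads to lose. Thus $\bm\tau$ has at least as many beads on runner $e$ as $\bsi_-\ins{\ba_-}$.

In total, $(\rho,\bm\tau)$ has more beads on runner $e$ than $\bsi\ins{\ba}$. This is impossible, since both arise from the same multipartition by adding equally many nodes of each residue.
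\end{proof}

\section{Empty runner removal theorem}\label{sec:main}

We keep the notation $\bka=\bm\varnothing\ins{\ba}$. We first lift monomials when the charges are large.

\begin{prop}\label{prop:lift}
Suppose that $a_j\geq3n$ for all $j$. For each monomial $x\in\F_e^{\ba}$ of degree $m\leq n$, there is a bar-invariant $y\in\F_{e+1}^{\ba}$ with
\[
y\equiv x\ins{\ba}\pmod{Z_{2(n-m)}(\bka)}.
\]
\end{prop}

\begin{proof}
We use induction on the number of operations producing $x$. The empty tuple and multiplication by a bar-invariant scalar present no difficulty. In the two remaining cases, $x$ is obtained from a monomial $x'$, and $y'$ denotes the vector already found for $x'$.

If $x=f_ix'$, take $y=\Phi_iy'$. Lemma~\ref{lem:intertwine} applies to every term of $x'$, and $\Phi_i$ maps $Z_{t+2}(\bka)$ into $Z_t(\bka)$ because it adds at most two nodes.

If $x=(\varnothing,x')$, take $y=\fW(\varnothing,y')$, which is bar-invariant by Theorem~\ref{thm:canonical}(2). Lemma~\ref{lem:vacuum} applies to every term of $x$ with $t=2(n-m)$. Moreover, $z\mapsto\fW(\varnothing,z)$ maps $Z_t(\bka_-)$ into $Z_t(\bka)$, because $\fW$ adds $|\kappa^{(1)}|$ nodes.
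\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $a_j=e-k^{(j)}$, so that $\bla$ and $\bmu$ fit $\ba$. Then $\bs^+=\ba+(d-e)\bm1$, and $\bs$ is congruent to this tuple modulo $e$. As $\bmu$ is $e$-multiregular and $\bmu\ins{\ba}$ is $(e+1)$-multiregular, Lemma~\ref{lem:monomial} shows that we have to prove
\begin{equation}\label{eq:goal}
d^{e,\ba}_{\bla\bmu}(v)=d^{e+1,\ba}_{\bla\ins{\ba}\bmu\ins{\ba}}(v).
\end{equation}
Neither side changes when $\ba$ is replaced by $\ba+\bm1$. For the left-hand side this is Lemma~\ref{lem:monomial}. For the right-hand side it follows from Lemmas~\ref{lem:raise} and~\ref{lem:scopes}, and then Lemma~\ref{lem:monomial}. So we may assume that $a_j\geq3n$ for all $j$.

By Lemma~\ref{lem:monomial} and Proposition~\ref{prop:lift}, some bar-invariant vector is congruent to $G_e^{\ba}(\bmu)\ins{\ba}$ modulo $Z_0(\bka)$. Lemma~\ref{lem:unique} now gives
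\[
G_{e+1}^{\ba}(\bmu\ins{\ba})\equiv G_e^{\ba}(\bmu)\ins{\ba}\pmod{Z_0(\bka)}.
\]
The diagram of $\bla\ins{\ba}$ contains that of $\bka$, so $\bla\ins{\ba}\notin Z_0(\bka)$. Comparing its coefficients on the two sides gives \eqref{eq:goal}.
\end{proof}

In \cite[Theorem 5.6]{DP} the result is also stated as an equality of whole canonical basis vectors. By Example~\ref{ex:counter}, this equality can fail under \eqref{eq:DP}. It does hold when the bounds are expressed in terms of $n$.

\begin{thm}
Let $\bs$ and $\bk$ be as in Theorem~\ref{main}, with $k^{(1)}\leq e-n$ and $k^{(j)}\leq k^{(j-1)}-n$ for $1<j\leq r$. If $\bmu$ is an $e$-multiregular multipartition of $n$, then $G_{e+1}^{\bs^+}(\bmu^{+\bk})=G_e^{\bs}(\bmu)^{+\bk}$.
\end{thm}

\begin{proof}
The hypotheses say that $a_1\geq n$ and $a_j\geq a_{j-1}+n$. By Lemma~\ref{lem:monomial} and uniqueness, it suffices to show that $x\ins{\ba}$ is a monomial whenever $x\in\F_e^{\ba}$ is a monomial of degree at most $n$. We use induction on the number of operations producing $x$, for all such $\ba$ at once. Lemma~\ref{lem:intertwine} deals with $x=f_ix'$, and the only other case to consider is $x=(\varnothing,x')$.

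Put $\bm b=\ba-a_1\bm1$. Then $b_1=0$ and $\bm b_-$ satisfies the hypotheses, so $x\ins{\bm b}=(\varnothing,(x')\ins{\bm b_-})$ is a monomial. Its terms all have the same weight. By Lemma~\ref{lem:raise} they therefore have the same number $m$ of addable $e$-nodes, and $x\ins{\bm b+\bm1}=\fF_e^{(m)}x\ins{\bm b}$ is again a monomial. After $a_1$ such steps we reach $x\ins{\ba}$.
\end{proof}

\end{document}
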